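\documentclass{nature}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Diamond quantum thermometry protected from dipolar interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nitrogen-vacancy (NV) centers in nanodiamonds can report temperature from inside a living cell\cite{kucsko}. The direct way to make them more sensitive is to put more centers in each crystal, but the dipolar coupling between centers then shortens the measurement. Here we show that the usual remedy fails for thermometry, and we give one that works. By a sum rule, every global pulse sequence that averages the spin-1 dipolar interaction to zero also erases the static temperature signal. A sequence that acts on the electrons alone, and only keeps one product state stationary, retains at most $2\sqrt2-2\approx83\%$ of the signal. Both obstacles are avoided by entangling each electron with its own nitrogen nucleus and adding two pulses to the thermal echo. The resulting thermometer has the full temperature response. For two centers with coupling $J$ and hyperfine constant $A$, its error grows at a rate of at most $|J|^3/4A^2$. For arbitrary ensembles we prove an error bound that does not depend on the number of centers and that includes relaxation and imperfect initialization. All results are analytical and assume ideal microwave pulses.
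\end{abstract}

An NV thermometer measures the zero-field splitting $\Delta$ of the electron spin, which varies with temperature\cite{acosta} by about $-2\pi\times77$~kHz/K. For $N$ independent centers with coherence time $T_{\rm coh}$ and readout efficiency $C$, the sensitivity is\cite{kucsko,taylor}
\begin{equation}
\eta\approx\frac{1}{C\,|d\Delta/dT|\,\sqrt{NT_{\rm coh}}}. \label{eq:eta}
\end{equation}
Using a thermal echo that cancels slow magnetic fields\cite{hodges}, Kucsko et al.\cite{kucsko} reached $9~\text{mK}/\sqrt{\rm Hz}$ with one center in bulk diamond. Related sequences appeared at the same time\cite{toyli,neumann}. Hart et al.\cite{hart} recently obtained a shot-noise-limited $9.6~\text{mK}/\sqrt{\rm Hz}$ from a thermal echo in a nanodiamond holding two centers. Hybrid sensors reach $76~\mu\text{K}/\sqrt{\rm Hz}$, but need a magnetic particle near its Curie point\cite{liu}.

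Kucsko et al.\ projected $80~\mu\text{K}/\sqrt{\rm Hz}$ for about $1000$ centers evolving for $3$~ms. That estimate treats the centers as independent. In a crystal $100$~nm across they would be about $8$~nm apart and coupled at about $100$~kHz, and the thermal echo does not refocus this coupling. In magnetometry the problem is addressed by decoupling a two-level subspace\cite{zhou20}, by dressing with a perpendicular field\cite{gao}, or by cancelling the whole spin-1 interaction\cite{choi,zhou24,verdu}. The first two methods leave a magnetically sensitive qubit. We show below that the third leaves no temperature signal.

We consider centers of one orientation, each with a $^{15}$N nucleus, in a bias field along their axis. Write $Z=S_z$ and $Q=S_z^2$ for the electron, $n=\ket\up\bra\up$ for the nucleus, and $\ket B,\ket D=(\ket{+1}\pm\ket{-1})/\sqrt2$. In the frame rotating with the two microwave carriers and with the nuclear Larmor frequency, the secular Hamiltonian is\cite{choi}
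\begin{equation}
H=\sum_i\big[\delta_iQ_i+(b_i+An_i)Z_i\big]+\sum_{i<j}J_{ij}h_{ij},\qquad h=Z\otimes Z-\tfrac12f. \label{eq:H}
\end{equation}
Here $f=\sum_{m=B,D}(\ket{m0}\bra{0m}+\ket{0m}\bra{m0})$ is the flip-flop operator, and $\|h\|=1$. The shifts $\delta_i$ carry the temperature, the $b_i$ are static magnetic detunings, and $A=2\pi\times3.03$~MHz\cite{felton}. The couplings are $J_{ij}=J_0(1-3\cos^2\theta_{ij})/r_{ij}^3$ with $J_0=2\pi\times52$~MHz\,nm$^3$.

We first establish what global control cannot do. Let $U(t)$ be any propagator that is the same for all centers, and let $\bar h$ and $\bar Q$ be the time averages of $(U\otimes U)^\dagger h\,(U\otimes U)$ and $U^\dagger QU$. These averages give the leading-order dynamics\cite{haeberlen}. If $\mathcal M$ is the linear map $a\otimes a'\mapsto aa'$, then (see Methods)
\begin{equation}
\mathcal M(\bar h)=\tfrac32\bar Q-1. \label{eq:sum}
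\end{equation}
Thus $\bar h=0$ forces $\bar Q=2/3$, and a static temperature change produces only a global phase. This holds even if $U$ also acts on the nucleus, and it applies to the sequences of refs~\citen{choi,zhou24,verdu}.

A weaker goal is to protect only the sensing state $\ket\psi^{\otimes N}$. Suppose that only the electrons are controlled, and define the response as $\kappa=2\|(1-\ket\psi\bra\psi)\bar Q\ket\psi\|$. The Fisher information per center is $\kappa^2t^2$, and the thermal echo has the maximal value $\kappa=1$. We prove that some state $\phi$ orthogonal to $\psi$ always satisfies
\begin{equation}
|\bra{\phi\phi}\bar h\ket{\psi\psi}|\ge\tfrac14\kappa^2+\kappa-1. \label{eq:kappa}
\end{equation}
A stationary sensing state therefore requires $\kappa\le2\sqrt2-2$. This bound also covers modulated heating, for which it is attained. At $\kappa=1$, center $i$ leaves $\psi$ with probability at least $t^2\sum_jJ_{ij}^2/16$ to leading order in $t$. The corresponding time is inversely proportional to the density. If it is identified with $T_{\rm coh}$, as is customary\cite{vanvleck}, adding centers to a given crystal no longer improves equation~(\ref{eq:eta}).

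Our protocol stores the thermal phase in the two electron--nuclear states
\begin{equation}
\ket{0\up},\qquad\ket{B\dn}. \label{eq:code}
\end{equation}
We call their span the code and denote its projector by $P$. G\'orecki and Koch\cite{gorecki} proposed a code of this form to shield an NV thermometer from a fluctuating magnetic environment. What is new here is its use against interactions between centers, the sequence that achieves this, and the error bounds. Define the pulses
\[
R=\ket0\bra0+\ket B\bra B+i\ket D\bra D,\qquad X=R^2 .
\]
The pulse $X$ is the swap of $\ket{\pm1}$ used in the thermal echo. With free intervals of one hyperfine period, $\tau_0=2\pi/A=330$~ns, the sequence repeats the block
\begin{equation}
\tau_0-R-\tau_0-X-\tau_0-R^\dagger-\tau_0, \label{eq:seq}
\end{equation}
which lasts $\tau=4\tau_0=1.32~\mu$s. None of these pulses needs to resolve the hyperfine structure.

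Every pulse commutes with $Q$, so the response is $\kappa=1$. For an isolated center the detuning $b_i$ cancels exactly. A flip-flop between code states moves an excitation onto a center with the opposite nuclear spin, so it is detuned by $A$ and averages to zero in each interval. The pulse $R$ refocuses the remaining Ising term, as in a solid echo\cite{powles}. For $b_i=0$ the result is
\begin{equation}
\bar h=\ket{BD}\bra{DB}+\ket{DB}\bra{BD}-\tfrac12f\,\Pi,\qquad \bar h\,(P\otimes P)=0, \label{eq:hbar}
\end{equation}
where $\Pi$ projects onto equal nuclear states. The interaction that the sum rule requires is still present, but it acts only when a center has left the code.

As a first test we solve the case of two centers with $b_i=0$ and $\delta_1=\delta_2$. For every coupling $J_{12}$, every initial code state and every whole number of blocks, the state differs from that of uncoupled centers by
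\begin{equation}
\|\Psi(t)-\Psi_{\rm ideal}(t)\|\le\frac{|J_{12}|^3}{4A^2}\,t. \label{eq:pair}
\end{equation}
Take $J_{12}=2\pi\times52$~kHz, which corresponds to a spacing of $10$~nm. Under the ordinary thermal echo the fringe amplitude halves after $4.8~\mu$s. Under sequence~(\ref{eq:seq}), in the absence of other noise, the fidelity is still above $99.4\%$ after $3$~ms. The cancellation also tolerates static fields. At leading order in $J_{12}$, detunings of up to $2\pi\times20$~kHz leave less than $0.7\%$ of the coupling acting on the code (see Methods).

We now turn to ensembles. Let $J$ be an upper bound on $\sum_j|J_{ij}|$ for every $i$, and assume $J\tau\le1/4$. Put $b=\max|b_i|$, $w=\max|\delta_i-\delta_j|$ and $\zeta=(2b+w)\tau$. Each center may also have its own Lindblad noise, such as spin-lattice relaxation, with a generator of diamond norm at most $\Gamma$. With $\sigma=\ket{0\up}\bra{B\dn}$, the mean error of the thermal coherence is
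\[
E(t)=\frac1N\sum_i\big|\av{\sigma_i}_t-e^{-i\delta_it}\av{\sigma_i}_0\big| .
\]
Departure from the code is measured by
\[
L=Qn+(1-Q)(1-n)+\ket D\bra D ,
\]
which is $0$ on the code and $1$ or $2$ on the other four basis states. Let $\ell_0$ be the initial mean of $\av{L_i}$. For any initial state and any whole number of blocks, we prove
\begin{equation}
E(t)\le\omega t+7Jt\left(\ell_0+\tfrac12\omega t\right),\qquad\omega=2\Gamma+4J\zeta+8J^3\tau^2. \label{eq:many}
\end{equation}
There is no dependence on $N$. When $\ell_0$, $\Gamma$ and $\zeta$ vanish, there is also no term of first or second order in $J$.

The term quadratic in $t$ arises because centers that have left the code disturb their neighbors. It can be removed by a reset, which returns the electron to $\ket0$, repumps it optically and encodes again, while the nucleus holds the phase. Nuclear memory under illumination\cite{jiang} and repumping as a form of error correction\cite{kessler} are established ideas. Suppose that the preparation and each reset are accurate to $\epsilon$, as defined in Methods. With one reset per interval of about $1/J$,
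\begin{equation}
E(t)\le\Gamma_*t,\qquad\Gamma_*=11\,\Gamma+J\left[12\epsilon+22\zeta+44(J\tau)^2\right]. \label{eq:reset}
\end{equation}
Put $\gamma=\Gamma_*+w/4$, and assume $\epsilon\le1/20$ and $\gamma\tau\le1/4$. Counting only the sensing time, as equation~(\ref{eq:eta}) does, there is a working point with
\begin{equation}
\eta\le\frac{8\sqrt{1+NC^2}}{C\,|d\Delta/dT|}\sqrt{\frac{\gamma}{N}}. \label{eq:final}
\end{equation}
For $C=0.03$ and $N\le1000$ the factor $\sqrt{1+NC^2}$ is below $1.4$.

The dipolar rate $J$ now enters only through its product with small parameters. For example, suppose that $b$ and $w$ are negligible and that the only reset error is dipolar evolution during a reset of duration of order $\tau$. Then $\epsilon=O(J\tau)$, and the coherence remains relaxation-limited up to $J\sim(\Gamma/\tau)^{1/2}$ instead of $J\sim\Gamma$. At fixed crystal size this improves the sensitivity by a factor of order $(\Gamma\tau)^{-1/4}$. This is a scaling statement, up to constants and logarithms; the factor equals $7$ for $\Gamma^{-1}=3$~ms. For randomly placed centers, $J$ is set by rare close pairs, and in Methods we give a version of equation~(\ref{eq:reset}) that depends only on the mean coupling.

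These results improve the protocol and its guarantees, but they do not establish a measured sensitivity record or a measurement in a cell. The many-body constants are conservative. They certify a gain only when $\epsilon$ and $\zeta$ are of order $10^{-2}$ or smaller, and so certify none at the $20$~kHz detunings used above. We have assumed instantaneous pulses and an aligned crystal. As in any thermal echo, a spread $w$ of zero-field splittings is not refocused. Finally, the nuclear Zeeman shift adds to the signal, by the equivalent of $56~\mu$K per microtesla of field drift.

A natural first experiment is a coupled pair of parallel centers, for which equation~(\ref{eq:pair}) predicts that dipolar beats disappear while the thermal fringe frequency stays the same. The sequence applies equally to other quantities that shift $\Delta$, such as pressure and axial strain. Since the phase ends up on the nucleus, it could also be combined with repetitive nuclear readout to raise $C$.

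\subsection{Methods Summary}

\subsection{Thermometry pulse sequence |}
The electrons are pumped into $\ket0$, where the interaction is inactive, and the nuclei are prepared in $(\ket\up+\ket\dn)/\sqrt2$. The encoding $W$ leaves the electron alone if the nucleus is $\ket\up$ and takes $\ket{0\dn}$ to $\ket{B\dn}$. Its action on these inputs is realized, up to known phases, by a $\pi$ pulse on $0\leftrightarrow B$, a wait of $\tau_0/4$ and a $\pi$ pulse on $0\leftrightarrow D$. After the blocks~(\ref{eq:seq}), the encoding is undone and the nuclear phase is read.

Two $\pi$ pulses on $0\leftrightarrow D$ with a suitable relative phase multiply $(\ket0,\ket B,\ket D)$ by $(-i,1,i)$. This equals $R\,e^{i\pi Q/2}$ up to a global phase. The extra factor can be dropped, because $\sum_iQ_i$ commutes with $H$ and with the pulses. The pulse $X$ is a $2\pi$ pulse on $0\leftrightarrow B$.

\subsection{Methods}

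\subsection{Sum rule |}
We have $\mathcal M(Z\otimes Z)=Q$ and $\mathcal M(f)=Q+2\ket0\bra0=2-Q$. Hence $\mathcal M(h)=\frac32Q-1$. Tensoring with the identity on the nuclei does not change this. For product operators, and so for all operators $K$,
\[
\mathcal M\big((U\otimes U)^\dagger K(U\otimes U)\big)=U^\dagger\mathcal M(K)U .
\]
Averaging over time gives equation~(\ref{eq:sum}). Its trace reproduces the invariant used in ref.~\citen{choi}; the traceless part is what constrains thermometry.

\subsection{Limit for electron-only control |}
To include modulated heating, let $\bar Q$ be the average of $s(t)U^\dagger QU$ with $|s(t)|\le1$. Choose a unit vector $\phi\perp\psi$ with $\bra\phi\bar Q\ket\psi=\kappa/2$. At a given time put
\[
z_m=\bra{m}U\ket\phi^*\,\bra mU\ket\psi,\qquad m=0,\pm1,
\]
and write $z_\pm$ for $z_{\pm1}$. Orthogonality gives $\sum z_m=0$, and the Cauchy--Schwarz inequality gives $\sum|z_m|\le1$. Put $d=z_+-z_-$, $r=|z_0|$ and $x=\mathrm{Re}\,z_0$, so that $|x|\le r\le1/2$. Direct evaluation gives
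\[
\bra\phi U^\dagger QU\ket\psi=-z_0,\qquad \bra{\phi\phi}(U\otimes U)^\dagger h\,(U\otimes U)\ket{\psi\psi}=z_0^2+d^2 .
\]
Since $4z_+z_-=z_0^2-d^2$,
\[
(1-r)^2\ge(|z_+|+|z_-|)^2=\tfrac12\big(r^2+|d|^2+|z_0^2-d^2|\big)\ge x^2-\mathrm{Re}\,d^2 .
\]
The last step uses $|d|^2\ge-\mathrm{Re}\,d^2$, $|z_0^2-d^2|\ge\mathrm{Re}(z_0^2-d^2)$ and $\mathrm{Re}\,z_0^2=2x^2-r^2$. Therefore
\[
\mathrm{Re}(z_0^2+d^2)\ge3x^2-1+2r(1-r)\ge x^2+2|x|-1,
\]
because $r(1-r)$ increases on $[0,1/2]$. The time average of $|x|$ is at least $\kappa/2$, and Jensen's inequality yields equation~(\ref{eq:kappa}).

Under the average Hamiltonian, only the bond $ij$ contributes at first order in $t$ to the state with $\phi$ on centers $i,j$ and $\psi$ elsewhere. These states are orthogonal for different $j$, which gives the short-time probability quoted in the main text.

To attain the bound, take $z_0=\sqrt2-1$ and $z_\pm=-z_0e^{\pm i\pi/4}/\sqrt2$. Then $\sum z_m=0$, $\sum|z_m|=1$ and $z_0^2+d^2=2(z_+^2+z_-^2)=0$. The vectors with components $\psi_m=\sqrt{|z_m|}$ and $\phi_m=z_m^*/\sqrt{|z_m|}$ are orthonormal. Complete them to a basis with $\chi$. Spend equal times in the six frames $U=\mathrm{diag}(1,s,u)$ in the basis $(\psi,\phi,\chi)$, where $s=\pm1$ and $u^3=1$, and modulate the signal with the sign $s$. The $\phi\phi$ component of $\bar h\ket{\psi\psi}$ is zero by construction. Every other component orthogonal to $\ket{\psi\psi}$ carries a phase that averages to zero. So $\ket{\psi\psi}$ is an eigenvector of $\bar h$, and $\kappa=2z_0=2\sqrt2-2$. We do not claim that this value is attainable for a static signal.

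\subsection{Average interaction |}
Let $U(s)$, $0\le s\le\tau$, be the propagator of one center during a block, with $\delta=0$. From $XZX=-Z$ and $XR=RX$, the second half retraces the first:
\begin{equation}
U(\tau-s)=XU(s),\qquad 0\le s<\tau/2. \label{eq:mirror}
\end{equation}
In particular, a full block including $\delta_i$ acts as $Xe^{-i\delta_iQ\tau}$ for every $b_i$. This multiplies $\av\sigma$ by $e^{-i\delta_i\tau}$ and leaves $\av L$ unchanged. Since $X\otimes X$ commutes with $h$, the interaction in the frame of $U(s)$ is symmetric about $\tau/2$. It is therefore enough to average over the first two intervals.

Set $b_i=0$. Because $e^{-iAnZ\tau_0}=1$, the propagator at time $s$ into the first or second interval is $e^{-iAnZs}$ or $e^{-iAnZs}R$. The Ising term is $Z\otimes Z$ in the first and $Y\otimes Y$ in the second, where
\[
Z=\ket B\bra D+\ket D\bra B,\qquad Y=R^\dagger ZR=i\ket B\bra D-i\ket D\bra B .
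\]
The mean of the two is $\ket{BD}\bra{DB}+\ket{DB}\bra{BD}$.

For fixed nuclear states, the flip-flop becomes
\begin{equation}
\sum_{m,m'=B,D}\bra mU_1^\dagger U_2\ket{m'}\;\ket{m0}\bra{0m'}+\text{h.c.} \label{eq:ff}
\end{equation}
Here $U_1^\dagger U_2$ is $e^{iA(n_1-n_2)Zs}$ or its conjugate by $R$. On the span of $\ket B,\ket D$, its average over an interval is $1$ if $n_1=n_2$ and $0$ otherwise. This gives the formula for $\bar h$ in equation~(\ref{eq:hbar}).

No code state contains $\ket D$, and $f\Pi$ annihilates all four products of code states. Hence $\bar h(P\otimes P)=0$. The first part of $\bar h$ preserves each $Q_i$, each $n_i$ and the number of $D$ states. The second part only exchanges the complete states of the two centers. Hence
\begin{equation}
[\bar h,L_1+L_2]=0. \label{eq:cons}
\end{equation}

\subsection{Two centers |}
A common shift $\delta$ commutes with everything and may be set to zero. The nuclear states are conserved, so we treat each sector separately. The state $\ket{0\up,0\up}$ is invariant.

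On $\ket{B\dn,B\dn}$ only the Ising term acts. Since $Z\otimes Z$ and $Y\otimes Y$ commute, the block equals $(X\otimes X)\exp[-2iJ_{12}\tau_0(Z\otimes Z+Y\otimes Y)]$, which leaves this state invariant.

For opposite nuclear states there is one excitation. Describe its position by Pauli matrices $\mu_x,\mu_z$, with $\mu_z=1$ on the $\up$ center, and let $Z$, $R$ and $X$ act on its internal state. Then
\[
H=\tfrac12AZ+\tfrac12\Omega g,\qquad g=(AZ\mu_z-J_{12}\mu_x)/\Omega,\qquad\Omega=\sqrt{A^2+J_{12}^2},
\]
with $g^2=1$ and $[Z,g]=0$. One free interval is $F=e^{-i\beta g}$, where $\beta=\pi(\Omega/A-1)\le\pi J_{12}^2/2A^2$. Since $XgX+g=-2J_{12}\mu_x/\Omega$,
\[
\|XFX-F^\dagger\|\le2\beta|J_{12}|/\Omega\le\pi|J_{12}|^3/A^3 .
\]
The block is $FR^\dagger FXFRF=X(XFX)R^\dagger(XFX)FRF$. Replacing both factors $XFX$ by $F^\dagger$ turns it into $X$, at a cost of at most $2\pi|J_{12}|^3/A^3=|J_{12}|^3\tau/4A^2$. Errors of successive blocks add, which proves equation~(\ref{eq:pair}).

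In the ordinary echo, both centers start in $(\ket0+\ket B)/\sqrt2$ with equal nuclear states. Then $\ket{00}$ is invariant, $\ket{0B}+\ket{B0}$ gains the phase $e^{iJ_{12}t/2}$, and $\ket{BB}$ becomes $\cos(J_{12}t)\ket{BB}-i\sin(J_{12}t)\ket{DD}$. The normalized coherence is $\cos^3(J_{12}t/2)+i\sin^3(J_{12}t/2)$, whose modulus is $1/2$ at $t=\pi/2|J_{12}|$.

\subsection{Static fields at leading order |}
Take $\delta_1=\delta_2$ and $|b_i|\le b<A/2$, and average over two blocks. The interaction during the second block is that of the first conjugated by $X\otimes X$.

In the second interval, $Z$ becomes $Y\cos\vartheta_i\pm X_d\sin\vartheta_i$, with $\vartheta_i=2b_i\tau_0$ and $X_d=\ket B\bra B-\ket D\bra D$. The terms $Y\otimes X_d$ and $X_d\otimes Y$ change sign between the blocks. The averaged Ising term thus maps $\ket{BB}$ to
\[
\tfrac12(1-\cos\vartheta_1\cos\vartheta_2)\ket{DD}+\tfrac12\sin\vartheta_1\sin\vartheta_2\ket{BB},
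\]
which has norm at most $(4\pi b/A)^2/\sqrt2$.

For opposite nuclear states, the average of $U_1^\dagger U_2$ over each interval has norm at most $|b_1-b_2|/(A-|b_1-b_2|)$ on the span of $\ket B,\ket D$. By equation~(\ref{eq:ff}), the two-block average therefore satisfies
\[
\|\bar h(P\otimes P)\|\le\max\left\{\frac{b}{A-2b},\ \frac{(4\pi b/A)^2}{\sqrt2}\right\}.
\]
For $b=2\pi\times20$~kHz the two entries are $0.0067$ and $0.0049$.

\subsection{Many-body error bound |}
We prove a slightly more general statement, which is needed for random positions. Let $G$ be any set of centers such that $\sum_{j\in G}|J_{ij}|\le J$ for $i\in G$. Let $K=\sum_{i\in G,\,j\notin G}|J_{ij}|$. We show that equation~(\ref{eq:many}) holds for averages over $G$, with $\omega$ increased by $4K/|G|$. Sums below run over $G$ unless stated otherwise.

\emph{Interaction picture.} In each block, remove the single-center unitary evolution, including $b_i$ and $\delta_i$. Write the bond $ij$ as $V_{ij}(s)+V'_{ij}(s)$, where $V_{ij}(s)$ is its value at $b_i=b_j=\delta_i=\delta_j=0$. By equation~(\ref{eq:mirror}), the detuning $b_i$ changes $U(s)$ by at most $b\tau/2$, so the two detunings change the bond by at most $2b\tau|J_{ij}|$. The bond commutes with $Q_i+Q_j$, and $\|Q-\frac12\|=\frac12$, so the shifts change it by at most $w\tau|J_{ij}|$. Hence $\|V'_{ij}\|\le\zeta|J_{ij}|$.

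Expectation values obey $\partial_s\av O_s=\av{(\mathcal V_s+\mathcal N_s)O}_s$. Here $\mathcal V_s=i[\sum_{i<j}V_{ij}(s),\,\cdot\,]$, while $\mathcal N_s$ contains the $V'_{ij}$, the noise and all bonds not inside $G$. For $O$ supported on $S\subset G$,
\[
\|\mathcal V_sO\|\le2J|S|\,\|O\|,\qquad\|\mathcal N_sO\|\le\sum_{k\in S}\nu_k\,\|O\|,\qquad\nu_k=\Gamma+2J\zeta+2\sum_{j\notin G}|J_{kj}| .
\]

\emph{Counting.} Let $O_i$ act on center $i$, with $\|O_i\|\le1$. Then $\mathcal V_sO_i$ is a sum of two-center terms of norm at most $2|J_{ij}|$. Likewise, $\mathcal V_u\mathcal V_sO_i$ is a sum of terms on at most three centers, of norm at most $4|J_{ij}||J_{ik}|$ or $4|J_{ij}||J_{jk}|$. Given weights $x_k\ge0$, multiply the norm of each term by the total weight of the centers involved, and sum over all terms and all $i$. The results are at most
\begin{equation}
4J\sum_kx_k\qquad\text{and}\qquad24J^2\sum_kx_k, \label{eq:count}
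\end{equation}
respectively. Also, three applications of $\mathcal V$ to $O_i$ give norm at most $2J\cdot4J\cdot6J=48J^3$.

\emph{One block.} Integrate the equation of motion three times, each time expanding only the term that contains no $\mathcal N$:
\[
\av{O_i}_\tau=\av{O_i}_0+\int_0^\tau\!ds\,\av{\mathcal V_sO_i}_0+\int_0^\tau\!ds\int_0^s\!du\,\av{\mathcal V_u\mathcal V_sO_i}_0+e_i .
\]
The remainder $e_i$ consists of time-ordered integrals of $\mathcal NO_i$, $\mathcal{NV}O_i$ and $(\mathcal N+\mathcal V)\mathcal{VV}O_i$, over regions of volume $\tau$, $\tau^2/2$ and $\tau^3/6$. Equation~(\ref{eq:count}) with $x_k=\nu_k$, together with $J\tau\le1/4$, gives
\[
\sum_i|e_i|\le\tau(1+2J\tau+4J^2\tau^2)\sum_k\nu_k+8(J\tau)^3|G|\le\omega\tau|G| .
\]
Since $\mathcal V_{\tau-s}=\mathcal V_s$, the double integral is unchanged when the time ordering is reversed. This is the standard property of symmetric cycles\cite{mansfield}. With $\bar{\mathcal V}=i[\sum_{i<j}J_{ij}\bar h_{ij},\,\cdot\,]$ we obtain
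\begin{equation}
\av{O_i}_\tau=\big\langle(1+\tau\bar{\mathcal V}+\tfrac12\tau^2\bar{\mathcal V}^2)O_i\big\rangle_0+e_i . \label{eq:block}
\end{equation}

\emph{Leakage.} Take $O_i=L_i-1$, which has norm $1$. By equation~(\ref{eq:cons}), the $\bar{\mathcal V}$ terms vanish when summed over $i$. So the mean $\ell$ of $\av{L_i}$ grows by at most $\omega\tau$ per block, and $\ell(t)\le\ell_0+\omega t$.

\emph{Coherence.} Take $O_i=\sigma_i$, which commutes with $P_i$. By equation~(\ref{eq:hbar}), a term of $\bar{\mathcal V}\sigma_i$ or $\bar{\mathcal V}^2\sigma_i$ that involves the centers $S$ is annihilated on both sides by $P_S=\prod_{k\in S}P_k$. Its expectation is therefore at most its norm times $\av{1-P_S}\le\sum_{k\in S}\av{L_k}$. Apply equation~(\ref{eq:count}) with $x_k=\av{L_k}$. The mean error added in one block is at most
\[
\omega\tau+(4J\tau+12J^2\tau^2)\ell\le\omega\tau+7J\tau\ell ,
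\]
with $\ell$ evaluated at the start of the block. Summing over blocks proves equation~(\ref{eq:many}).

\subsection{Resets |}
The ideal reset applies $W^\dagger$, replaces the electron state by $\ket0$, and applies $W$. It sets $\av L$ to zero. In the Heisenberg picture it maps $\sigma$ to
\[
\sigma+W\big(Q\otimes\ket\up\bra\dn\big)W^\dagger .
\]
The second term has norm $1$ and is supported outside the code, so $\av\sigma$ changes by at most $\av L$.

We call a step accurate to $\epsilon$ if every single-center operator of norm at most $1$ has an expectation within $\epsilon$ of the value that the ideal step gives for the same input. This covers incomplete pumping, nuclear dephasing by light and interactions during the step. By Duhamel's formula, interactions during a step of duration $t_s$ contribute at most $2Jt_s$. After an accurate step, $\ell\le\epsilon$.

Choose the reset period $t_r$ to be a multiple of $\tau$ with $3/4<Jt_r\le1$. One period and its reset add an error of at most
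\[
\omega t_r+7\left(\epsilon+\tfrac12\omega t_r\right)+(\epsilon+\omega t_r)+\epsilon=\tfrac{11}2\omega t_r+9\epsilon\le\left(\tfrac{11}2\omega+12J\epsilon\right)t_r .
\]
By equation~(\ref{eq:many}), a final incomplete period adds error at no greater rate. This proves equation~(\ref{eq:reset}). For a subset $G$, the rate $\Gamma_*$ increases by $22K/|G|$.

\subsection{Sensitivity |}
Prepare $(\ket{0\up}+\ket{B\dn})/\sqrt2$ and measure $y=N^{-1}\sum_ii(\sigma_i-\sigma_i^\dagger)$. Let $\delta$ be the midpoint of the range of the $\delta_i$. Equation~(\ref{eq:reset}) gives, for every $\delta$,
\[
|\av y-\sin\delta t|\le2\epsilon+2\gamma t .
\]
By the mean value theorem, there is a point in $|\delta|\le\pi/2t$ where $\partial\av y/\partial\delta\ge(2t/\pi)(1-2\epsilon-2\gamma t)$. Independent readout noise contributes a variance of at most $1/NC^2$. Spin noise contributes at most $1$, however the centers are correlated. Hence
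\[
\eta\le\frac{\pi\sqrt{1+NC^2}}{2C\,|d\Delta/dT|\,(1-2\epsilon-2\gamma t)\sqrt{Nt}} .
\]
Since $\gamma\tau\le1/4$, some multiple $t$ of $\tau$ has $1/8\le\gamma t\le1/4$. On this range $(0.9-2\gamma t)\sqrt{\gamma t}\ge0.2$, which gives equation~(\ref{eq:final}).

\subsection{Random positions |}
Let each available lattice site be occupied independently, with mean total number $\bar N$. Put $J_i=\sum_j|J_{ij}|$, summed over all centers. Let $\bar J$ bound the mean of $J_i$ at any occupied site. It is of order $J_0$ times the density times the logarithm of the crystal size in lattice units.

Put $\xi=\epsilon+\zeta+\bar J\tau$ and $\Lambda=\bar J/\sqrt\xi$, and assume $\xi\le1/64$. For $\lambda\in[\Lambda,2\Lambda]$, let $G_\lambda=\{i:J_i\le\lambda\}$, and let $K_\lambda$ be the corresponding value of $K$. By Markov's inequality, on average at most $\bar N\sqrt\xi$ centers lie outside $G_\lambda$, and each contributes an error of at most $1$. Since $J_i\ge|J_{ij}|$,
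\[
\int_\Lambda^{2\Lambda}\!K_\lambda\,d\lambda\le\sum_{i,j}|J_{ij}|\max(J_j-J_i,0)\le\sum_j\sum_{i\ne k}|J_{ij}||J_{jk}| .
\]
By independence, the right side has mean at most $\bar N\bar J^2$. So for some fixed $\lambda$, the mean of $K_\lambda$ is at most $\bar N\bar J\sqrt\xi$.

Now apply the subset form of equation~(\ref{eq:reset}) with $J=2\Lambda$, which obeys $J\tau\le2\sqrt\xi\le1/4$. We have $J(12\epsilon+22\zeta)\le44\bar J\sqrt\xi$ and $44J^3\tau^2\le352\bar J\sqrt\xi$. The expected total error, divided by $\bar N$, is therefore at most
\[
\sqrt\xi+\big(11\,\Gamma+418\,\bar J\sqrt\xi\big)\,t .
\]
Thus the dipolar contribution vanishes as $\xi\to0$ at fixed $\bar Jt$, even when close pairs are present.

\end{document}
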